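\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{question}[them]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}_\ell}
\newcommand{\QQ}{\mathcal{Q}_\ell}
\newcommand{\HP}{H^{\mathcal{P}}}
\newcommand{\HQ}{H^{\mathcal{Q}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\act}{\triangleright}

\begin{document}
\title[Proper bases: a short proof]{A short proof of the structure theorem for left Ehresmann monoids with a proper basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomes, Gould and Wang have shown that the left Ehresmann monoids with a proper basis are, up to isomorphism, certain subsemigroups $\QQ(T,X,Y)$ of the monoids $\PP(T,X)$ built from an order-preserving action of a monoid $T$ on a semilattice $X$. This is their counterpart of the theorems of McAlister and O'Carroll on proper inverse semigroups.

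We give a short, self-contained proof. The partial action involved is globalised inside a poset of functions, with no quotients taken. Uniqueness of canonical forms comes from an action on words, with no use of $T$-normal forms. One rule for left multiplication then supplies the existence of canonical forms, the second unary operation and the required isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of semigroups with commuting idempotents is modelled on the inverse case. There, McAlister \cite{M1,M2} showed that every inverse semigroup has a proper cover and that the proper inverse semigroups are the $P$-semigroups. O'Carroll \cite{O} embedded the latter in semidirect products of semilattices by groups.

Left Ehresmann monoids are the one-sided version of a class introduced by Lawson \cite{L}. In these monoids an idempotent cannot in general be moved to one end of a product, so semidirect products no longer suffice. Their place is taken by the monoids $\PP(T,X)$ of Gomes and Gould \cite{GG}, which grew out of joint work with Branco \cite{BGG}. Recently Gomes, Gould and Wang \cite{GGW} found analogues of properness and of $P$-semigroups in this setting, and proved the following. (For a different notion of properness, in the two-sided case, see \cite{KL2}.)

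\medskip
\noindent{\bf Main Theorem} \cite{GGW}. {\em Up to isomorphism of biunary monoids, the left Ehresmann monoids with a proper basis are exactly the monoids $\QQ(T,X,Y)$.}
\medskip

Our purpose is to give a simpler proof of this result, in its full form \cite[Theorem 8.1]{GGW}. The only earlier proof known to us is that of \cite{GGW}, and we keep its outline: extract a partial action from a proper basis, globalise it, and match up two bases. The savings are in three places.

First, the globalisation in \cite{GGW} factors $T\times Y$ by a generated equivalence, generates a pre-order on the quotient and factors again; the result is controlled by induction along chains. We treat `undefined' as a greatest element $\infty$ and represent $e\in Y$ by the function $s\mapsto s\circ e$. The order is then pointwise, and the facts we need are read off by evaluating at $1$.

Second, \cite{GGW} quotes the uniqueness of $T$-normal forms from \cite{GG}, develops a reduction algorithm for those forms, and translates between them and canonical forms. We use canonical forms only, and prove their uniqueness directly.

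Third, the operation $*$ is constructed twice in \cite{GGW}, by arguments on the lengths of forms. We obtain it once, from a monotonicity property of left multiplication. This lets us treat $\PP(T,X)$ as just the case $Y=X$ of $\QQ(T,X,Y)$. The inductive computation of the congruence $\sigma$ on $\QQ(T,X,Y)$ is replaced by a comparison of two morphisms on generators.

Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:act} the globalisation. Section~\ref{sec:can} derives the consequences of the rule for left multiplication. The two directions of the Main Theorem are proved in Sections~\ref{sec:PQ} and~\ref{sec:str}, and assembled in Section~\ref{sec:main}. References serve only to give credit: no proof depends on a quoted result.

\section{Background and definitions}\label{sec:pre}

Here we fix terminology, which follows \cite{GGW}. A semilattice is ordered by $e\leq f$ if $ef=e$. Actions of monoids are on the left, and $1$ acts as the identity map. We write $\langle H\rangle$ for the subsemigroup generated by $H$.

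\subsection{Left Ehresmann monoids}

A monoid $M$ with a unary operation $+$ is {\em left Ehresmann} if it satisfies
\[x^+x=x,\qquad (x^+y^+)^+=x^+y^+=y^+x^+,\qquad (xy)^+=(xy^+)^+.\]
These identities give in turn $1^+=1$, $(x^+)^+=x^+$ and $x^+x^+=x^+$. So the set $E=\{a^+:a\in M\}$ of {\em projections} is a semilattice containing $1$. If $e\in E$ and $ea=a$, then $a^+=(ea^+)^+=ea^+$; thus $a^+$ is the least left identity of $a$ in $E$. The least congruence on $M$ identifying all projections is denoted by $\sigma$, and the $\sigma$-class of $a$ by $[a]$.

If $a$ has a least {\em right} identity in $E$, we call it $a^*$. In particular $e^*=e$ for $e\in E$. When $a^*$ exists for every $a$, the biunary monoid $(M,+,*)$ is {\em $*$-left Ehresmann}; an equivalent equational definition is in \cite[Section 3]{GGW}. Both unary operations are determined by the multiplication and the set $E$. Hence a semigroup isomorphism between such monoids that maps projections onto projections is an isomorphism of biunary monoids.

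\subsection{Proper bases}

Let $M$ be left Ehresmann. A {\em $*$-subset} is a set $H\subseteq M$ such that $h^*$ exists for every $h\in H$. A sequence $(h_1,\dots,h_n)$ in $H$, with $n\geq1$, is {\em canonical} if
\[h_i\notin E\quad\mbox{and}\quad h_{i-1}^*<h_i^+\qquad(2\leq i\leq n).\]
It is then a {\em canonical form} of the product $h_1\cdots h_n$.

\begin{defn}
A $*$-subset $H$ is a {\em basis} of $M$ if each element of $M$ has exactly one canonical form and, for all $h,k,w\in H$ and $e\in E$:
\begin{enumerate}
\item[(H1)] $E\subseteq H$;
\item[(H2)] $he\in H$ and $(he)^*=h^*e$;
\item[(H3)] if $k\notin E$ and $h^*\geq k^+$, then $hk\in H$ and $(hk)^*=k^*$;
\item[(H4)] $H$ meets every $\sigma$-class;
\item[(H5)] if $[hk]=[w]$ and $k^*=w^*$, then some $u\in H$ has $[u]=[h]$ and $u^*\geq k^+$.
\end{enumerate}
The basis is {\em proper} if $h\mapsto([h],h^*)$ is injective on $H$.
\end{defn}

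By (H2), the conclusion of (H3) also holds when $k\in E$ and $h^*\geq k^+$, and we use (H3) in this form without comment. We shall see in Proposition~\ref{prop:star} that a left Ehresmann monoid with a basis is $*$-left Ehresmann. Whenever it is regarded as biunary, as in the Main Theorem, the second operation is this $*$.

\section{Partial actions of monoids on semilattices}\label{sec:act}

This section is independent of the theory of left Ehresmann monoids. Let $T$ be a monoid and $Y$ a semilattice, and let $Y^\infty$ be the poset $Y$ with a new greatest element $\infty$.

\begin{defn}\label{def:partial}
A {\em strong order-preserving partial action} of $T$ on $Y$ is a map $T\times Y\to Y^\infty$, $(t,e)\mapsto t\circ e$, such that for all $s,t\in T$ and $e,f\in Y$:
\begin{enumerate}
\item[(P1)] $1\circ e=e$;
\item[(P2)] if $e\leq f$, then $t\circ e\leq t\circ f$;
\item[(P3)] if $t\circ e\neq\infty$, then $s\circ(t\circ e)=st\circ e$.
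\end{enumerate}
\end{defn}

Reading $\infty$ as `undefined' gives back the notion used in \cite[Section 4]{GGW}.

\begin{them}\label{thm:glob}
Given such a partial action, there are a semilattice $X$ with identity, containing $Y$ as a subsemilattice, and an order-preserving action $\cdot$ of $T$ on $X$ with the following property. For $t\in T$ and $e\in Y$ we have $t\cdot e\in Y$ if and only if $t\circ e\neq\infty$, and in that case $t\cdot e=t\circ e$.
\end{them}

\begin{proof}
Order the functions $\phi:T\to Y^\infty$ pointwise. The rule $(t\phi)(s)=\phi(st)$ is an order-preserving action of $T$ on them. For $e\in Y$ define $\hat e(s)=s\circ e$. By (P1) and (P2), the map $e\mapsto\hat e$ is an order-embedding; call its image $\hat Y$. The poset
\[F=\{t\hat e:t\in T,\ e\in Y\}\]
contains $\hat Y$ and is closed under the action. We have $(t\hat e)(1)=t\circ e$, and (P3) says that $t\hat e=\widehat{t\circ e}$ whenever $t\circ e\neq\infty$. Therefore
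\[\hat Y=\{\phi\in F:\phi(1)\neq\infty\}.\]
It follows that $\hat Y$ is an order ideal of $F$, and that $t\hat e\in\hat Y$ if and only if $t\circ e\neq\infty$.

Let $X$ be the semilattice of order ideals of $F$ under intersection; its identity is $F$. Write $\dn A$ for the order ideal generated by $A\subseteq F$, and put $t\cdot I=\dn(tI)$ for $I\in X$. As $t$ preserves the order of $F$, we have $t\cdot\dn A=\dn(tA)$. So $\cdot$ is an action, it preserves inclusion, and the injection $\phi\mapsto\dn\phi$ of $F$ into $X$ commutes with the actions. Every common lower bound of $\hat e$ and $\hat f$ in $F$ lies in $\hat Y$, whence $\dn\hat e\cap\dn\hat f=\dn\widehat{ef}$. Identifying $e$ with $\dn\hat e$ completes the proof.
\end{proof}

The statement is \cite[Theorem 4.17]{GGW}. It is proved there from the quotient construction of \cite{MS,Hol}, along lines related to \cite{K}. The functions $t\hat e$ come from elsewhere: for partial actions on sets they form the Hom-set globalisation of Kudryavtseva and Laan \cite{KL1}. What we add is that, with `undefined' placed on top, the pointwise order makes $\hat Y$ an order ideal. The final passage to order ideals is the familiar one from \cite{O}, and is also used in \cite{GGW}.

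\section{Canonical forms in left Ehresmann monoids}\label{sec:can}

In this section $M=\langle H\rangle$ is a left Ehresmann monoid and $H$ is a $*$-subset satisfying (H1)--(H3). Call a pair $(h,k)\in H\times H$ {\em reducible} if $k\in E$ or $h^*\geq k^+$. For such a pair, (H2) and (H3) give $hk\in H$ and $(hk)^*\leq k^*$. We begin with the multiplication rule of \cite[Lemma 5.16]{GGW}.

\begin{lem}\label{lem:rule}
Let $h\in H$ and let $(k_1,\dots,k_n)$ be a canonical form of $a$. Then $ha$ has the canonical form
\[\begin{cases}
(hk_1,k_2,\dots,k_n)&\mbox{if $(h,k_1)$ is reducible},\\
(hk_1^+,k_1,\dots,k_n)&\mbox{otherwise}.
\end{cases}\]
Consequently, every element of $M$ has a canonical form.
\end{lem}

\begin{proof}
Both sequences have product $ha$. In the first case $(hk_1)^*\leq k_1^*$, so the sequence is canonical. In the second case $k_1\notin E$, and (H2) gives $hk_1^+\in H$ with $(hk_1^+)^*=h^*k_1^+<k_1^+$. The last statement follows by induction, since sequences of length one are canonical.
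\end{proof}

\begin{prop}\label{prop:star}
If canonical forms are unique, then $M$ is $*$-left Ehresmann, and $a^*=k_n^*$ when $a$ has canonical form $(k_1,\dots,k_n)$.
\end{prop}

\begin{proof}
Put $r(a)=k_n^*$, a right identity of $a$. By Lemma~\ref{lem:rule}, $r(ha)\leq r(a)$ for $h\in H$, and so $r(ba)\leq r(a)$ for all $a,b\in M$. If $e\in E$ and $ae=a$, then $r(a)=r(ae)\leq r(e)=e$.
\end{proof}

\begin{prop}\label{prop:iso}
Let $M$ and $M'$ be left Ehresmann monoids with bases $H$ and $H'$. Suppose that a bijection $\theta:H\to H'$ preserves $+$ and $*$, and that $\theta(hk)=\theta(h)\theta(k)$ for all reducible pairs $(h,k)$. Then $\theta$ extends to an isomorphism of biunary monoids $M\to M'$.
\end{prop}

\begin{proof}
The projections are the basis elements fixed by $+$, and any pair of projections is reducible. So $\theta$ restricts to an isomorphism between the semilattices of projections. It therefore induces a bijection between the canonical sequences in $H$ and those in $H'$, and so extends to a bijection $M\to M'$ with $\theta(a)=\theta(k_1)\cdots\theta(k_n)$ whenever $a$ has canonical form $(k_1,\dots,k_n)$.

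Let $h\in H$. According to the case in Lemma~\ref{lem:rule}, $\theta(ha)$ equals
\[\theta(hk_1)\,\theta(k_2)\cdots\theta(k_n)\qquad\mbox{or}\qquad\theta(hk_1^+)\,\theta(k_1)\cdots\theta(k_n).\]
The first factor is $\theta(h)\theta(k_1)$ or $\theta(h)\theta(k_1)^+$, respectively, so in both cases $\theta(ha)=\theta(h)\theta(a)$. As $H$ generates $M$, the map $\theta$ is a semigroup isomorphism. It maps projections onto projections, so it preserves $+$ and $*$.
\end{proof}

\section{The monoids $\PP(T,X)$ and $\QQ(T,X,Y)$}\label{sec:PQ}

We now construct the monoids named in the Main Theorem and show that they have proper bases. Fix an order-preserving action of a monoid $T$ on a semilattice $X$ with identity.

\subsection{The monoids $\PP(T,X)$}

Letting $X$ act on itself by multiplication, we obtain an order-preserving action on $X$ of the monoid free product $T*X$. Put $\alpha^+=\alpha\cdot1$ for $\alpha\in T*X$.

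\begin{defn}[\cite{GG}]
The monoid $\PP=\PP(T,X)$ is the quotient of $T*X$ by the congruence generated by all pairs $(\alpha^+\alpha,\alpha)$.
\end{defn}

(In \cite{GG,GGW} one starts from the semigroup free product and also identifies $1_T$ with $1_X$, which gives the same monoid.)

Since $\alpha\cdot x\leq\alpha^+$ for $x\in X$, the elements $\alpha^+\alpha$ and $\alpha$ act alike on $X$. Hence $\PP$ acts on $X$, and $a^+=a\cdot1$ is defined for $a\in\PP$. As $x\cdot1=x$, the semilattice $X$ embeds in $\PP$. The morphism $T*X\to T$ fixing $T$ and sending $X$ to $1$ induces a morphism $c:\PP\to T$, so $T$ embeds too. We regard $T$ and $X$ as submonoids of $\PP$; note that $te$ is a product in $\PP$, whereas $t\cdot e\in X$.

We have $a^+a=a$, $x^+=x$ and $(ab)^+=a\cdot b^+=(ab^+)^+$, so $\PP$ is left Ehresmann with projections $X$. Deleting the factors from $X$ shows that $a\,\sigma\,c(a)$, and so the $\sigma$-classes of $\PP$ are the fibres of $c$.

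Call a non-empty word $(t_1,e_1)\cdots(t_n,e_n)$ over the alphabet $T\times X$ {\em normal} if
\[t_i\neq1\quad\mbox{and}\quad e_{i-1}<t_i\cdot e_i\qquad(2\leq i\leq n).\]
Its {\em value} is $t_1e_1\cdots t_ne_n\in\PP$.

\begin{prop}\label{prop:words}
Distinct normal words have distinct values.
\end{prop}

\begin{proof}
We make $\PP$ act on the set $W$ of normal words. For $w\in W$ with first letter $(t_1,e_1)$ put $w^+=t_1\cdot e_1$. Normality places no condition on $t_1$, so $T$ acts on $W$ if we let $t\act w$ be $w$ with $t_1$ replaced by $tt_1$.

Let $V$ consist of the normal words with $t_1\neq1$ and the empty word $\varepsilon$, where $\varepsilon^+=1$. For $v\in V$ and $y\in X$ with $y\leq v^+$, define the normal word
\[\langle y,v\rangle=\begin{cases}v&\mbox{if $v\neq\varepsilon$ and $y=v^+$},\\(1,y)v&\mbox{otherwise}.\end{cases}\]
Each $w\in W$ arises from exactly one such pair: $y=w^+$, and $v$ is $w$ with its first letter deleted if $t_1=1$, and $w$ itself if $t_1\neq 1$. So $X$ acts on $W$ by $x\act\langle y,v\rangle=\langle xy,v\rangle$, and $x$ fixes $w$ whenever $x\geq w^+$.

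Together these give an action of $T*X$ on $W$. The equality $(\alpha\act w)^+=\alpha\cdot w^+$ holds for $\alpha\in T\cup X$, and hence for all $\alpha$. Thus $(\alpha\act w)^+\leq\alpha^+$, so $\alpha^+$ fixes $\alpha\act w$, and the action factors through $\PP$.

Finally, $te\act(1,1)=(t,e)$, and $te\act v=(t,e)v$ if $v\in V\setminus\{\varepsilon\}$ and $e<v^+$. Working from the right, we see that the value of a normal word $w$ sends $(1,1)$ to $w$. So the value determines $w$.
\end{proof}

In other coordinates, this is the uniqueness of $T$-normal forms from \cite{GG}. Acting on normal forms is van der Waerden's device \cite{W} and, as we recall it, is also the method of \cite{GG}. The coordinates $\langle y,v\rangle$ make the action axioms immediate.

By the case of one-letter words, an element of
\[\HP=\{te:t\in T,\ e\in X\}\]
determines both $t$ and $e$. In particular $(te)f=te$ if and only if $f\geq e$, and $te\in X$ if and only if $t=1$. We record that
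\begin{equation}\label{eq:coord}
c(te)=t,\qquad(te)^+=t\cdot e,\qquad(te)^*=e.
\end{equation}

\subsection{The monoids $\QQ(T,X,Y)$}

\begin{defn}[\cite{GGW}]
Let $Y$ be a subsemilattice of $X$ with an identity $1_Y$ of its own, such that for every $t\in T$:
\begin{enumerate}
\item[(A)] if $e\leq f$ in $Y$ and $t\cdot f\in Y$, then $t\cdot e\in Y$;
\item[(B)] $t\cdot g\in Y$ for some $g\in Y$.
\end{enumerate}
Put $\HQ=\{te:t\in T,\ e\in Y,\ t\cdot e\in Y\}$ and $\QQ=\QQ(T,X,Y)=\langle\HQ\rangle\subseteq\PP$.
\end{defn}

The choice $Y=X$ is allowed, and gives $\HQ=\HP$ and $\QQ=\PP$.

\begin{them}\label{thm:Q}
The semigroup $\QQ$ is a $*$-left Ehresmann monoid with projections $Y$ and proper basis $\HQ$. It is a biunary subsemigroup of $\PP$.
\end{them}

\begin{proof}
{\em Conditions {\rm(H1)--(H3)}.} Clearly $Y\subseteq\HQ$. If $h=te\in\HQ$ and $f\in Y$, then $hf=t(ef)\in\HQ$ by (A), and so $(hf)^+\in Y$. Since $(ha)^+=(ha^+)^+$, induction gives $a^+\in Y$ for all $a\in\QQ$. Also $1_Y$ is a two-sided identity for each $h\in\HQ$, because $h^+,h^*\in Y$. Thus $\QQ$ is a left Ehresmann monoid with projections $Y$, and by \eqref{eq:coord} the set $\HQ$ is a $*$-subset satisfying (H1) and (H2).

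Let $se,tf\in\HQ$ with $e\geq t\cdot f$. Then $e$ is a left identity for $tf$, so
\begin{equation}\label{eq:prod}
(se)(tf)=(st)f.
\end{equation}
As $s\cdot e\in Y$, condition (A) gives $st\cdot f=s\cdot(t\cdot f)\in Y$. This proves (H3).

{\em Canonical forms.} These exist by Lemma~\ref{lem:rule}. A sequence $(t_1e_1,\dots,t_ne_n)$ in $\HQ$ is canonical precisely when the word $(t_1,e_1)\cdots(t_n,e_n)$ is normal, so they are unique by Proposition~\ref{prop:words}. By Proposition~\ref{prop:star}, $\QQ$ is $*$-left Ehresmann, and the element with this canonical form has $a^*=e_n$. The case $Y=X$ gives the same value for $a^*$ in $\PP$, so $\QQ$ is a biunary subsemigroup.

{\em The congruence $\sigma$.} Let $[a]$ denote a $\sigma$-class of $\QQ$. By (B), each $t\in T$ occurs in some $te\in\HQ$. The class $\bar t=[te]$ is independent of $e$, since $[te]=[tef]=[tf]$ whenever $tf\in\HQ$ too.

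Given $s,t\in T$, take the meet $f$ of elements provided by (B) for $t$ and for $st$. By (A), both $e=t\cdot f$ and $s\cdot e=st\cdot f$ lie in $Y$, so \eqref{eq:prod} yields $\bar s\,\bar t=\overline{st}$. The morphisms $a\mapsto[a]$ and $a\mapsto\overline{c(a)}$ agree on $\HQ$, and therefore on $\QQ$. This gives (H4). Since $c$ is constant on $Y$, it also shows that
\[[a]=[b]\quad\mbox{if and only if}\quad c(a)=c(b).\]

Properness is now clear from \eqref{eq:coord}. For (H5), let $h=se$, $k=tf$ and $w$ lie in $\HQ$, with $[hk]=[w]$ and $k^*=w^*$. Then $w=(st)f$, so $s\cdot(t\cdot f)\in Y$. Hence $u=s(t\cdot f)$ lies in $\HQ$, and $[u]=[h]$ and $u^*=k^+$.
\end{proof}

\section{The structure theorem}\label{sec:str}

We turn to the converse. Let $Q$ be a left Ehresmann monoid with projections $E$ and proper basis $H$, and put $T=Q/\sigma$. For $t\in T$ and $e\in E$ define
\[t\circ e=\begin{cases}h^+&\mbox{if $(t,e)=([h],h^*)$ for some $h\in H$},\\ \infty&\mbox{otherwise}.\end{cases}\]
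By properness there is at most one such $h$. This partial action, and the map $\theta$ below, are those of \cite[Section 7]{GGW}.

\begin{lem}\label{lem:partial}
The map $\circ$ is a strong order-preserving partial action of $T$ on $E$. For each $t\in T$ there is $g\in E$ with $t\circ g\neq\infty$.
\end{lem}

\begin{proof}
Condition (P1) follows from (H1), and the last statement from (H4). For (P2) we may assume that $(t,f)=([h],h^*)$ with $h\in H$. If $e\leq f$, then (H2) gives $t\circ e=(he)^+\leq h^+=t\circ f$.

For (P3), let $(t,e)=([k],k^*)$ with $k\in H$, so that $t\circ e=k^+$. Suppose first that $s\circ k^+\neq\infty$, say $(s,k^+)=([h],h^*)$ with $h\in H$. Then (H3) gives
\[st\circ e=(hk)^+=(hk^+)^+=h^+=s\circ k^+.\]
It remains to show that $st\circ e\neq\infty$ forces $s\circ k^+\neq\infty$. Let $(st,e)=([w],w^*)$ with $w\in H$, and use (H4) to choose $h\in H$ with $[h]=s$. By (H5), some $u\in H$ has $[u]=s$ and $u^*\geq k^+$. Then $s\circ k^+\leq s\circ u^*=u^+<\infty$ by (P2).
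\end{proof}

\begin{them}\label{thm:str}
The biunary monoid $Q$ is isomorphic to $\QQ(T,X,E)$ for some order-preserving action of $T$ on a semilattice $X$ with identity.
\end{them}

\begin{proof}
Take $X\supseteq E$ from Theorem~\ref{thm:glob}. Then (A) follows from (P2), and (B) from Lemma~\ref{lem:partial}. By Theorem~\ref{thm:Q}, the monoid $\QQ(T,X,E)$ has the basis
\[\HQ=\{te:t\in T,\ e\in E,\ t\circ e\neq\infty\}=\{[h]h^*:h\in H\}.\]
The map $\theta:H\to\HQ$ given by $\theta(h)=[h]h^*$ is onto, and it is injective by \eqref{eq:coord} and properness. It fixes $E$ pointwise, and it preserves the unary operations, since $\theta(h)^+=[h]\cdot h^*=h^+$ and $\theta(h)^*=h^*$.

Let $(h,k)$ be reducible. If $k\in E$, then $\theta(hk)=[h]h^*k=\theta(h)\theta(k)$ by (H2). If $h^*\geq k^+$, then (H3) and \eqref{eq:prod} give $\theta(hk)=[h][k]k^*=\theta(h)\theta(k)$. Now apply Proposition~\ref{prop:iso}.
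\end{proof}

\section{Main theorem and concluding remarks}\label{sec:main}

We can now give the complete statement of \cite[Theorem 8.1]{GGW}, which includes a description of the monoids $\QQ(T,X,Y)$ from inside $\PP(T,X)$.

\begin{them}
For a biunary monoid $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is left Ehresmann and has a proper basis.
\item $Q$ is isomorphic to a biunary subsemigroup $\QQ(T,X,Y)$ of some $\PP(T,X)$.
\item $Q$ is isomorphic to a biunary subsemigroup $S$ of some $\PP(T,X)$, where $S$ is a $*$-left Ehresmann monoid, with projections $Y$ say, and the set
\[K=\{h\in\HP:h^+,h^*\in Y\}\]
generates $S$, equals $\HP\cap S$ and meets every $\sigma$-class of $\PP(T,X)$.
\end{enumerate}
\end{them}

\begin{proof}
Theorems~\ref{thm:Q} and~\ref{thm:str} show that (1) and (2) are equivalent. For the rest, note that $K=\{te:t\in T,\ e\in Y,\ t\cdot e\in Y\}$ by \eqref{eq:coord}. As the $\sigma$-classes of $\PP(T,X)$ are the fibres of $c$, the set $K$ meets them all exactly when (B) holds.

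Given (2), take $S=\QQ(T,X,Y)$. Then $K=\HQ$ generates $S$ and (B) holds. Moreover $\HP\cap S\subseteq K$, because $a^+,a^*\in Y$ for all $a\in S$. This proves (3).

Given (3), $Y$ is a subsemilattice of $X$ with identity $1_S$, and (B) holds. If $e\leq f$ in $Y$ and $t\cdot f\in Y$, then $te=(tf)e\in S$, so $t\cdot e=(te)^+\in Y$. Thus (A) holds, and $S=\langle K\rangle=\QQ(T,X,Y)$.
\end{proof}

\begin{rem}
Up to isomorphism, $\QQ(T,X,Y)$ depends only on the partial action of $T$ induced on $Y$. Indeed, if two triples induce the same partial action, then the map $te\mapsto te$ between their bases satisfies the hypotheses of Proposition~\ref{prop:iso}, by \eqref{eq:coord} and \eqref{eq:prod}. So our globalisation and that of \cite{GGW} lead to isomorphic monoids.
\end{rem}

Theorem~\ref{thm:glob} provides only an order-preserving action. The freedom in the choice of $X$ suggests the following, which is related to \cite[Question 8.3]{GGW}.

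\begin{question}
Which left Ehresmann monoids with a proper basis are isomorphic to some $\QQ(T,X,Y)$ in which $T$ acts on $X$ by semilattice morphisms?
\end{question}

\end{document}
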